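\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[The sieved Jacobi algebra]{The algebra of the sieved Jacobi polynomials and Macdonald polynomials at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra behind the bispectrality of the sieved Jacobi polynomials is determined for every root system. Three algebras are shown to coincide: the algebra of all Dunkl type operators that act on these polynomials by band matrices, a limit of the double affine Hecke algebra as $q$ tends to a root of unity, and a full matrix algebra over a trigonometric Cherednik algebra. The corresponding limits of the Macdonald polynomials are obtained in closed form. It is further proved that every limit of symmetric Macdonald or Koornwinder polynomials along a curve on which $q$ tends to a root of unity is bispectral. In one variable, the Verblunsky parameters of the sieved Jacobi polynomials are derived from the algebra alone, which solves a problem of Vinet and Zhedanov.
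\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this paper is to find the algebra that governs the sieved Jacobi polynomials, in one and in several variables. We do so by working with nonsymmetric Laurent polynomials attached to a root system. In rank one these are the CMV Laurent polynomials of a family of orthogonal polynomials on the unit circle (OPUC).

The sieved polynomials of Al-Salam, Allaway and Askey \cite{AAA} arise from the continuous $q$-ultraspherical polynomials when $q$ approaches an $N$-th root of unity. In this limit the eigenvalues of the $q$-difference equation become periodic in the degree, so the equation no longer determines the polynomials. Vinet and Zhedanov \cite{VZ2} found a replacement: a first order operator $L(N)$, containing $N$ reflections, that is diagonal on the CMV Laurent polynomials of the sieved Jacobi OPUC. For $N=1$ they had shown that the polynomials are encoded in the circle Jacobi algebra \cite{VZ1}. For general $N$ they recorded relations between $L(N)$ and the reflections. They left open the derivation of the Verblunsky parameters from these relations, and they asked for an algebra that describes the sieved polynomials through its representations.

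The same collapse of the spectrum affects the Macdonald and Koornwinder polynomials \cite{Mac,Ko}. For $q\to1$ the outcome is classical: the double affine Hecke algebra (DAHA) degenerates to the trigonometric Cherednik algebra \cite{Ch}. For other roots of unity, the closest earlier result is that of Uglov \cite{Ug}. He identified a limit of the Macdonald polynomials of type $A$ with the Yangian eigenbasis of the spin Calogero--Sutherland model, by a method specific to that type.

Our main result is that for every root system and every $N$ there is one algebra $\HH_N$ with three descriptions.
\begin{itemize}
\item It is a full matrix algebra over a trigonometric Cherednik algebra (Theorem \ref{T1}).
\item It consists of \emph{all} the Dunkl type operators, of any order, that are built from the reflections of the weight and act by band matrices on the sieved Jacobi polynomials (Theorem \ref{T2}). To our knowledge this is new in several variables even for $N=1$.
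\item It is the limit of the DAHA when $q$ tends to a primitive $N$-th root of unity and $t$ tends to $1$. The Macdonald polynomials then tend to the sieved Jacobi polynomials (Theorem \ref{T3}).
\end{itemize}
We also prove, in any rank, the principle that motivated \cite{VZ2}: a root of unity limit of Macdonald or Koornwinder polynomials is bispectral as soon as it exists, whatever the other parameters do (Theorem \ref{T4}).

Several ingredients have precedents. The algebra $\HH_N$ belongs to Etingof's class of Cherednik algebras of varieties with a finite group action \cite{Et}, where the removal of a freely acting subgroup by Morita equivalence is a standard device. In type $A$ our operators are closely related to those of Dunkl and Opdam for $G(N,1,n)$ \cite{DO}. Truncated divided differences like \eqref{key} occur in the metaplectic representations of \cite{SSV}. The rescaled root system that we meet is the one of Lusztig's quantum Frobenius map \cite{Lu}. The algebra of all banded differential operators was introduced, for matrix orthogonal polynomials in one variable, by Casper and Yakimov \cite{CY}, who call it the Fourier algebra.

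The outline is the following. Section \ref{s2} recalls the nonsymmetric Jacobi polynomials of a root system, and Section \ref{s3} constructs their sieved versions. The algebra $\HH_N$ is presented in Section \ref{s4}. It is identified with the algebra of banded operators in Section \ref{s5} and with the limit of the DAHA in Section \ref{s6}. General limits are treated in Section \ref{s7}. Section \ref{s8} returns to the unit circle and to other special cases, and Section \ref{s9} concludes.

\section{Jacobi polynomials of a root system and their eigenvalue problem}\label{s2}

Let $\Sigma$ be an irreducible root system, not necessarily reduced, in a Euclidean space $V$ of dimension $r$. We fix a set $\Sigma_+$ of positive roots and write $W$ for the Weyl group, $s_\alpha$ for its reflections and $\alpha^\vee=2\alpha/\ip\alpha\alpha$. The weight lattice is
\[
\Lambda=\{\lambda\in V:\ \ip\lambda{\alpha^\vee}\in\Z\ \text{ for all }\alpha\in\Sigma\},
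\]
and its dual lattice $\Lambda^\vee$ is spanned by the $\alpha^\vee$. The dominant element of $W\lambda$ is denoted by $\lambda_+$.

The monomials $e^\lambda$ span the algebra $\C[\Lambda]$ of Laurent polynomials on the torus $\TT=\operatorname{Hom}(\Lambda,\C^\times)$. We write $\TT_c$ for the compact torus, with Haar measure of mass one, and put $\partial_\xi e^\lambda=\ip\lambda\xi e^\lambda$ for $\xi\in V$.

Fix $\vartheta\in V$ with $0<\ip\vartheta{\alpha^\vee}<1$ for all $\alpha>0$. For $\lambda\in\Lambda$, let $w_\lambda\in W$ be the element for which $w_\lambda^{-1}(\lambda-\vartheta)$ is dominant. Then $\lambda=w_\lambda\lambda_+$, and a positive root $\alpha$ belongs to $w_\lambda\Sigma_+$ exactly when $\ip\lambda{\alpha^\vee}>0$.

The parameters form a real $W$-invariant function $k_\alpha$ on $\Sigma$. We set $k_{2\alpha}=0$ if $2\alpha\notin\Sigma$ and assume
\begin{equation}\label{adm}
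k_\alpha+k_{2\alpha}\ge0\qquad\text{for all }\alpha\in\Sigma .
\end{equation}
The vector $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$ is then dominant, and the weight function $\prod_{\alpha>0}|1-e^\alpha|^{2k_\alpha}$ is bounded on $\TT_c$.

Cherednik's operators are
\begin{equation}\label{cher}
\partial_\xi+\sum_{\alpha>0}k_\alpha\ip\alpha\xi\Big[\frac1{1-e^{-\alpha}}(1-s_\alpha)-\frac12\Big].
\end{equation}
We use the following facts \cite{Ch,Op}. These operators commute, and they are symmetric with respect to the weight function. They have an orthogonal basis of joint eigenfunctions, the nonsymmetric Jacobi polynomials. The polynomial labelled by $\lambda$ contains $e^\lambda$ with coefficient $1$ and has eigenvalue $\ip{\lambda+w_\lambda\rho}\xi$. (The symmetry is usually stated for $k\ge0$. It extends to the range \eqref{adm} by analytic continuation.) The operators \eqref{cher}, together with $W$ and $\C[\Lambda]$, generate the trigonometric Cherednik algebra $\HH(\Sigma,k)$.

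\section{Sieved Jacobi polynomials in several variables}\label{s3}

Let $N\ge1$ and let $\zeta$ be a primitive $N$-th root of unity. In order to cover both of Macdonald's families, we allow two choices of integers $u_\alpha$. Either $u_\alpha=1$ for all $\alpha$, or $\Sigma$ is reduced and $u_\alpha\in\{1,2,3\}$ is the ratio of $\ip\alpha\alpha$ to the squared length of a short root. Put
\[
N_\alpha=N/\gcd(N,u_\alpha),\qquad \alpha^*=N_\alpha\alpha,\qquad \Sigma^*=\{\alpha^*:\alpha\in\Sigma\}.
\]
The set $\Sigma^*$ is a multiple of $\Sigma$ or of the dual root system. Its Weyl group is $W$ and its weight lattice is
\[
\Lambda^*=\{\lambda:\ \ip\lambda{\alpha^\vee}\in N_\alpha\Z\ \text{ for all }\alpha\}\subset\Lambda .
\]
We give $\alpha^*$ the parameter $k_\alpha$. The vector $\rho$, the operators \eqref{cher} and the nonsymmetric Jacobi polynomials of $\Sigma^*$ are written $\rho^*$, $D_\xi^*$ and $E^*_\nu$.

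Let $K\subset\TT$ be the finite group on which all $e^\nu$, $\nu\in\Lambda^*$, equal $1$. It acts on $\TT$ by translations, which we call rotations, and its invariants in $\C[\Lambda]$ form $\C[\Lambda^*]$. The group $G=K\rtimes W$ takes the place of the dihedral group of \cite{VZ2}. For a pair $a=(\alpha,j)$ with $j\in\Z/N_\alpha\Z$, define
\begin{equation}\label{sa}
e^{a}=\zeta^{ju_\alpha}e^\alpha,\qquad s_ae^\lambda=e^\lambda\,(e^{a})^{-\ip\lambda{\alpha^\vee}} .
\end{equation}
The reflections $s_a$ lie in $G$. The sieved scalar product and the sieved Dunkl operators are
\begin{gather}
(f,g)=\int_{\TT_c}f\,\bar g\,\Delta,\qquad \Delta=\prod_{\alpha>0}|1-e^{N_\alpha\alpha}|^{2k_\alpha},\label{scal}\\
D_\xi=\partial_\xi+\sum_{\alpha>0}k_\alpha\ip\alpha\xi\sum_{j\bmod N_\alpha}\Big[\frac1{1-e^{-a}}(1-s_a)-\frac12\Big].\label{D}
\end{gather}
The group $G$ acts by isometries of \eqref{scal}.

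Since $\zeta^{u_\alpha}$ has order $N_\alpha$, expansion in geometric series gives, for every integer $m$,
\[
\sum_j\frac{e^{-ma}}{1-e^{-a}}=N_\alpha\,\frac{e^{-\lceil m/N_\alpha\rceil\alpha^*}}{1-e^{-\alpha^*}} .
\]
Hence for $\mu\in\Lambda$, $f\in\C[\Lambda^*]$ and $m=\ip\mu{\alpha^\vee}$,
\begin{equation}\label{key}
\sum_j\frac1{1-e^{-a}}(1-s_a)(e^\mu f)=N_\alpha\,e^\mu\,\frac{f-e^{-\lceil m/N_\alpha\rceil\alpha^*}s_\alpha f}{1-e^{-\alpha^*}} .
\end{equation}

For $f=1$, the exponents on the right of \eqref{key} lie on the segment from $\mu$ to $s_\alpha\mu$. The endpoint $\mu$ occurs exactly when $m>0$, and the other endpoint can occur only when $m<0$. We therefore write $\mu\prec\lambda$ if $\mu\in\conv(W\lambda)$ and either $\mu\notin W\lambda$ or $\ip\mu\vartheta>\ip\lambda\vartheta$. This is a partial order on $\Lambda$, and
\begin{equation}\label{tri}
D_\xi e^\lambda=\ip{\tilde\lambda}\xi\,e^\lambda+\sum_{\mu\prec\lambda}c_\mu e^\mu,\qquad \tilde\lambda=w_\lambda(\lambda_++\rho^*).
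\end{equation}
The map $\lambda\mapsto\tilde\lambda$ is injective. Indeed, $\tilde\lambda$ determines the dominant vector $\lambda_++\rho^*$, and the stabilizer of this vector fixes $\lambda_+$.

Call $\mu\in\Lambda$ \emph{reduced} if $-N_\alpha<\ip\mu{\alpha^\vee}\le N_\alpha$ for all $\alpha>0$. Let $v_\mu\in W$ be the element for which $v_\mu^{-1}(\mu-\vartheta)$ is antidominant.

\begin{pr}\label{P1}
Every $\lambda\in\Lambda$ can be written as $\lambda=\mu+v_\mu\nu$ with $\mu$ reduced and $\nu\in\Lambda^*$. The polynomial
\begin{equation}\label{E}
E_\lambda=e^\mu\;v_\mu(E^*_\nu)
\end{equation}
depends only on $\lambda$, has the form $e^\lambda+\sum_{\lambda'\prec\lambda}c_{\lambda'}e^{\lambda'}$, and satisfies
\begin{equation}\label{eig}
D_\xi E_\lambda=\ip{\tilde\lambda}\xi\,E_\lambda .
\end{equation}
The $E_\lambda$ form an orthogonal basis of $\C[\Lambda]$ for \eqref{scal}, and $\|E_\lambda\|=\|E_\nu^*\|$. In particular the $D_\xi$ commute with each other and with $K$.
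\end{pr}

\begin{proof}
The reflections in the hyperplanes $\ip x{\alpha^\vee}\in N_\alpha\Z$ belong to $W\ltimes\Lambda^*$ and permute the alcoves transitively. The point $\lambda-\vartheta$ lies on none of these hyperplanes. Some translate $\mu-\vartheta$ of it by $\Lambda^*$ therefore lies in an alcove with a vertex at $0$, which means that $\mu$ is reduced.

Let $v=v_\mu$ and $\alpha>0$. If $v^{-1}\alpha>0$, then $\lceil m/N_\alpha\rceil=0$ and the fraction on the right of \eqref{key} is $(1-e^{-\alpha^*})^{-1}(1-s_\alpha)f$. If $v^{-1}\alpha<0$, then $\lceil m/N_\alpha\rceil=1$ and the fraction is $f-(1-e^{\alpha^*})^{-1}(1-s_\alpha)f$. So $\alpha$ contributes to $e^{-\mu}D_\xi(e^\mu f)$ the term of \eqref{cher} that belongs to $\alpha^*$ in the first case and to $-\alpha^*$ in the second. These roots make up $v\Sigma^*_+$, and we obtain
\begin{equation}\label{conj}
e^{-\mu}D_\xi\,e^\mu=\ip\mu\xi+v\,D^*_{v^{-1}\xi}\,v^{-1}\qquad\text{on }\C[\Lambda^*].
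\end{equation}
Thus \eqref{E} is an eigenfunction with eigenvalue $\ip{\lambda+vw_\nu\rho^*}\xi$.

For $\beta>0$, the number $\ip{v^{-1}(\lambda-\vartheta)}{\beta^\vee}$ is the sum of $\ip\nu{\beta^\vee}\in N_\beta\Z$ and a number in $(-N_\beta,0)$. It is positive exactly when $\ip\nu{\beta^\vee}>0$. Hence $w_\lambda=vw_\nu$, which proves \eqref{eig}.

By \eqref{tri}, any maximal exponent $\lambda'$ of \eqref{E} satisfies $\tilde\lambda'=\tilde\lambda$, so $\lambda'=\lambda$. The coefficient of $e^\lambda$ is $1$. This gives the triangular form and the independence of the decomposition.

Finally, the spaces $e^\mu\C[\Lambda^*]$ of different classes carry different characters of $K$, so they are orthogonal. On each class the map $f\mapsto e^\mu v(f)$ is an isometry.
\end{proof}

We call the $E_\lambda$ the nonsymmetric sieved Jacobi polynomials. Formula \eqref{E} extends to all root systems the relation $\Phi_{Nk+j}(z;N)=z^j\Phi_k(z^N)$ of Ismail and Li \cite{IL}.

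The space $U_\lambda=\operatorname{span}\{E_\mu:\mu\in W\lambda\}$ is stable under $G$. Indeed, among the polynomials with exponents in $\conv(W\lambda)$, it is the orthogonal complement of those with no exponent in $W\lambda$. For dominant $\lambda$, the sieved polynomials of the first and second kind are
\begin{equation}\label{PQ}
P_\lambda=\frac1{|W_\lambda|}\sum_{w\in W}wE_\lambda,\qquad
Q_\lambda=\frac{\sum_w\det(w)\,wE_{\lambda+\delta}}{\sum_w\det(w)\,e^{w\delta}} .
\end{equation}
Here $W_\lambda$ is the stabilizer of $\lambda$, and $\delta$ is half the sum of the positive roots $\alpha$ with $2\alpha\notin\Sigma$. A $W$-invariant polynomial $p$ on $V$ gives an operator $p(D)$ that acts on $U_\lambda$ by the scalar $p(\lambda+\rho^*)$. Hence
\begin{equation}\label{eigP}
p(D)P_\lambda=p(\lambda+\rho^*)P_\lambda ,
\end{equation}
and the numerator of $Q_\lambda$ satisfies the same equations with $\lambda+\delta$ in place of $\lambda$.

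We now turn to the recurrence relations. An operator $A$ on $\C[\Lambda]$ will be called \emph{banded} if there is a constant $C$ such that
\begin{equation}\label{band}
AE_\lambda\in\operatorname{span}\{E_\mu:\ |\mu_+-\lambda_+|\le C\}\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
The number of terms in \eqref{band} is bounded independently of $\lambda$. In rank one the condition says that $A$ has finitely many nonzero diagonals in the CMV basis. Banded operators form an algebra.

\begin{pr}\label{P2}
The operators $D_\xi$, the elements of $G$ and the multiplications by $e^\nu$ are banded. The $E_\lambda$ are thus bispectral.
\end{pr}

\begin{proof}
Only $e^\nu$ remains to be considered. The exponents of $e^\nu E_\lambda$ lie in $\conv W(\lambda_++\nu_+)$. If $(e^\nu E_\lambda,E_\mu)\ne0$, it follows that $\ip{\mu_+-\lambda_+}\omega\le\ip{\nu_+}\omega$ for all dominant $\omega$. The adjoint of $e^\nu$ is $e^{-\nu}$, so also $\ip{\lambda_+-\mu_+}\omega\le\ip{(-\nu)_+}\omega$. Hence $\mu_+-\lambda_+$ is bounded.
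\end{proof}

\section{Algebraic relations}\label{s4}

By an operator of Dunkl type we mean a finite sum
\begin{equation}\label{dunkl}
A=\sum_{g\in G}\sum_I a_{g,I}\;g\,\partial^I
\end{equation}
whose coefficients are rational functions on $\TT$. Here $I$ is a multi-index relative to an orthonormal basis of $V$, and the order of $A$ is the largest $|I|$ that occurs. The derivatives of a Laurent polynomial can be prescribed, up to any order, at finitely many distinct points. The coefficients in \eqref{dunkl} are therefore determined by the action of $A$ on $\C[\Lambda]$. Since $D_\xi-\partial_\xi$ has order zero, $A$ also has a unique expansion in the $g\,D^I$, with the same coefficients of top order.

Let $\HH_N$ be the algebra generated by $\C[\Lambda]$, $G$ and the $D_\xi$. We call it the \emph{sieved Jacobi algebra}. From \eqref{D} and the identity $(1-e^{a})^{-1}+(1-e^{-a})^{-1}=1$ we find, for $f\in\C[\Lambda]$ and $w\in W$,
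\begin{align}
[D_\xi,f]&=\partial_\xi f+\sum_{\alpha>0}k_\alpha\ip\alpha\xi\sum_j\frac{f-s_af}{1-e^{-a}}\;s_a,\label{r1}\\
wD_\xi w^{-1}&=D_{w\xi}+\sum_{\alpha>0,\ w^{-1}\alpha<0}k_\alpha\ip\alpha{w\xi}\sum_js_a .\label{r2}
\end{align}
Proposition \ref{P1} adds
\begin{equation}\label{r3}
[D_\xi,D_\eta]=0,\qquad [D_\xi,\tau]=0\quad(\tau\in K).
\end{equation}

\begin{theorem}\label{T1}
The elements $e^\lambda gD^I$ form a basis of $\HH_N$, and \eqref{r1}--\eqref{r3} are defining relations of $\HH_N$ over the crossed product $\C[\Lambda]\rtimes G$. With $d=[\Lambda:\Lambda^*]$, there is an isomorphism
\begin{equation}\label{mat}
\HH_N\;\cong\;\Mat_d\big(\HH(\Sigma^*,k)\big),
\end{equation}
under which $\C[\Lambda]$ becomes the module of columns with $d$ entries in $\C[\Lambda^*]$. If all $u_\alpha=1$, then $\HH_N\cong\Mat_{N^r}(\HH(\Sigma,k))$.
\end{theorem}

\begin{proof}
The relations move every $D_\xi$ to the right. So the $e^\lambda gD^I$ span the abstract algebra that they define. These elements are linearly independent as operators, by the uniqueness noted after \eqref{dunkl}. This proves the first statement.

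Let $\pi=d^{-1}\sum_{\tau\in K}\tau$ be the projection onto $\C[\Lambda^*]$, and let $\mu_1,\dots,\mu_d$ represent $\Lambda/\Lambda^*$. The product $\pi e^\lambda\pi$ equals $e^\lambda\pi$ for $\lambda\in\Lambda^*$ and vanishes otherwise. Hence the elements $\varepsilon_{ij}=e^{\mu_i}\pi e^{-\mu_j}$ satisfy
\[
\varepsilon_{ij}\varepsilon_{lm}=\delta_{jl}\,\varepsilon_{im},\qquad\sum_i\varepsilon_{ii}=1 .
\]
It follows that $A\mapsto(\pi e^{-\mu_i}Ae^{\mu_j}\pi)_{i,j}$ is an isomorphism of $\HH_N$ onto $\Mat_d(\pi\HH_N\pi)$.

The projection $\pi$ commutes with $G$ and with the $D_\xi$. So $\pi\HH_N\pi$ is spanned by the $e^\nu wD^I\pi$ with $\nu\in\Lambda^*$ and $w\in W$. It acts faithfully on $\C[\Lambda^*]$, and there $D_\xi=D^*_\xi$ by \eqref{conj} with $\mu=0$. Thus $\pi\HH_N\pi\cong\HH(\Sigma^*,k)$.
\end{proof}

\begin{remark}\label{allk}
All the identities used are polynomial in $k$, so Theorem \ref{T1} holds for arbitrary complex parameters. The representations of $\HH_N$ therefore correspond exactly to those of $\HH(\Sigma^*,k)$. For instance, $\C[\Lambda]$ is reducible exactly when the polynomial representation of $\HH(\Sigma^*,k)$ is. The latter question is studied in \cite{Et2}.
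\end{remark}

\section{Banded and commuting operators}\label{s5}

The definition of $\HH_N$ involved a choice of generators. We now show that the polynomials themselves single out this algebra.

\begin{theorem}\label{T2}
An operator of Dunkl type \eqref{dunkl} preserves $\C[\Lambda]$ and is banded if and only if it belongs to $\HH_N$.
\end{theorem}

Preserving the polynomials is not enough: the divided differences $(1-e^{-a})^{-1}(1-s_a)$ do so and are not in $\HH_N$. Such poles will be excluded by an estimate that is uniform in the degree.

\begin{pr}\label{P3}
One has $1\le\|E_\lambda\|\le\|1\|$ for all $\lambda$. Moreover, for every nonzero $h\in\C[\Lambda]$ and every $n$ there is a constant $C$ such that
\begin{equation}\label{div}
\|f\|\le C\,\|hf\|
\end{equation}
whenever $f$ is a linear combination of at most $n$ of the $E_\mu$.
\end{pr}

\begin{proof}
We use the Mahler measure $\mathsf M(f)=\exp\int_{\TT_c}\log|f|$, which is multiplicative. Since $\mathsf M(\Delta)=1$, Jensen's inequality gives $\mathsf M(f)\le\|f\|$. Also, $\mathsf M(f)$ is at least the modulus of the coefficient of $f$ at any vertex of its Newton polytope. To see this, choose $\nu\in\Lambda^\vee$ such that $\ip\cdot\nu$ is minimal on the polytope only at that vertex, and apply Jensen's formula on the orbits of the circle subgroup defined by $\nu$.

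It follows that $\|E_\lambda\|\ge1$. The upper bound holds because $E_\lambda$ is an orthogonal projection of $e^\lambda$.

Now let $f=\sum c_\mu E_\mu$. Among the indices of greatest length that occur, choose $\mu$ maximal for $\prec$. The coefficient of $e^\mu$ in $f$ is then $c_\mu$. No exponent of $f$ is longer than $\mu$, so $\mu$ is a vertex, and
\[
|c_\mu|\le\mathsf M(f)=\mathsf M(hf)/\mathsf M(h)\le\|hf\|/\mathsf M(h).
\]
Thus $\|c_\mu E_\mu\|$ and $\|h(f-c_\mu E_\mu)\|$ are both at most $C'\|hf\|$, with $C'$ independent of $f$. Induction on $n$ gives \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The elements of $\HH_N$ are banded by Proposition \ref{P2}. Conversely, let $A=\sum a_{g,I}\,gD^I$ be banded, of order $m$. We show that the $a_{g,I}$ with $|I|=m$ are Laurent polynomials. The corresponding terms then lie in $\HH_N$ and can be subtracted, and the theorem follows by induction on $m$.

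\smallskip
\emph{Step 1: $A$ is controlled by $m$ Dunkl derivatives.} Let $h$ be a common denominator of the $a_{g,I}$. By \eqref{eig}, $\|hAE_\lambda\|=O((1+|\lambda|)^m)$. Since $A$ is banded, there is an $n$ such that each $AE_\lambda$ involves at most $n$ of the $E_\mu$, and each $E_\mu$ occurs in at most $n$ of the $AE_\lambda$. Proposition \ref{P3} gives $\|AE_\lambda\|=O((1+|\lambda|)^m)$. For $f=\sum f_\lambda E_\lambda$, orthogonality and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{sob}
\|Af\|^2\le n\sum_\lambda|f_\lambda|^2\|AE_\lambda\|^2\le C\sum_{|I|\le m}\|D^If\|^2 .
\end{equation}
The last inequality uses $|\tilde\lambda|\ge|\lambda|$ and $\|E_\lambda\|\ge1$.

\smallskip
\emph{Step 2: the top coefficients are bounded on $\TT_c$.} Write $A$ and the $D^I$, $|I|\le m$, in the form \eqref{dunkl}. Take now for $h$ a nonzero $G$-invariant polynomial divisible by the $(m+1)$-st power of every denominator that appears. Let $\gamma\in\Lambda^*$ have trivial stabilizer in $W$, and put $a_g=\sum_{|I|=m}a_{g,I}\gamma^I$. For $\varphi\in\C[\Lambda]$ and $f_l=h\varphi\,e^{l\gamma}$ we have, uniformly on $\TT_c$ as $l\to\infty$,
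\[
Af_l=l^m\sum_{w\in W}e^{lw\gamma}\sum_{g\in Kw}a_g\;g(h\varphi)+O(l^{m-1}),\qquad D^If_l=l^{|I|}\gamma^If_l+O(l^{|I|-1}).
\]
Insert this in \eqref{sob} and divide by $l^{2m}$. The cross terms between different $w$ tend to zero by the Riemann--Lebesgue lemma, and we obtain
\begin{equation}\label{symb}
\sum_{w\in W}\Big\|\sum_{g\in Kw}a_g\;g(h\varphi)\Big\|^2\le C_\gamma\|h\varphi\|^2 ,
\end{equation}
with $C_\gamma$ independent of $\varphi$. The products $a_gh$ are polynomials, so \eqref{symb} extends to all continuous $\varphi$ by uniform approximation.

Take for $\psi=h\varphi$ any continuous function supported in a small open set on which $h\ne0$ and whose $G$-translates are disjoint. Then \eqref{symb} gives $\|a_g\,g\psi\|^2\le C_\gamma\|g\psi\|^2$. Hence $|a_g|^2\le C_\gamma$ on a dense open subset of $\TT_c$. The admissible $\gamma$ are Zariski dense in $V$, so each $a_{g,I}$ with $|I|=m$ is bounded there as well.

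\smallskip
\emph{Step 3: the top coefficients have no poles.} Suppose that one of them has a pole along an irreducible hypersurface $Z\subset\TT$.

Assume first that $Z$ is fixed pointwise by some $g\ne1$ in $G$. Then $Z$ has an equation $e^\beta=c$ with $c$ a root of unity, so $Z\cap\TT_c$ is Zariski dense in $Z$. The coefficient is therefore unbounded on $\TT_c$, contrary to Step 2.

Otherwise a generic point $x\in Z$ has trivial stabilizer in $G$. Let $h_Z=0$ be an irreducible equation of $Z$, and let $p\ge1$ be the highest order of a pole along $Z$ among the coefficients in \eqref{dunkl}. Since $Af$ is a polynomial, $(h_Z^pAf)(x)=0$ for all $f\in\C[\Lambda]$. This is a nontrivial linear relation between derivatives of $f$ at the distinct points of the orbit $Gx$, which is impossible.
\end{proof}

\begin{remark}
Let $\mathbf e=|W|^{-1}\sum_w w$. The invariants in $U_\lambda$ are the multiples of $P_\lambda$. So if an operator $A$ of Dunkl type acts by a band matrix on the $P_\lambda$, then $A\mathbf e=\mathbf eA\mathbf e$ is banded. By Theorem \ref{T2}, the algebra attached to the polynomials of the first kind is exactly $\mathbf e\HH_N\mathbf e$.
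\end{remark}

The eigenvalue equations can also be listed completely.

\begin{pr}\label{P4}
The operators \eqref{dunkl} that have all the $E_\lambda$ as eigenfunctions are the polynomials in the $D_\xi$ and the rotations $\tau\in K$.
\end{pr}

\begin{proof}
These polynomials are diagonal by Proposition \ref{P1}. Conversely, a diagonal operator $A$ of order $m$ commutes with all $D_\xi$. For $g\in Kw$,
\[
[\partial_\xi,\,a\,g\,\partial^I]=(\partial_\xi a)\,g\,\partial^I+a\,g\,(\partial_{w^{-1}\xi}-\partial_\xi)\,\partial^I .
\]
The terms of order $m+1$ in $[D_\xi,A]=0$ show that only elements $g\in K$ occur in the top order of $A$.

Now $D_\xi-\partial_\xi$ is the sum of a $K$-invariant function and of multiples of reflections. So the terms of order $m$ with $g\in K$ give $\partial_\xi a_{g,I}=0$ for $|I|=m$. The top coefficients are thus constants. We subtract $\sum_{|I|=m}a_{g,I}\,gD^I$ and use induction on $m$.
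\end{proof}

\section{The double affine Hecke algebra at a root of unity}\label{s6}

Let $\OO$ be the ring of germs of holomorphic functions at $\hbar=0$, and set
\begin{equation}\label{qt}
q=\zeta e^{\hbar},\qquad t_\alpha=\exp(\hbar\,u_\alpha N_\alpha k_\alpha),
\end{equation}
with $t_{2\alpha}=1$ if $2\alpha\notin\Sigma$. We first recall the basic representation of the DAHA \cite{Ch,Mac,Sa}.

The affine roots are the pairs $a=(\alpha,j)$ with $j\in\Z$. Such a root is positive if $j>0$, or if $j=0$ and $\alpha>0$. In this section $e^a$ and $s_a$ are given by \eqref{sa} with $q$ in place of $\zeta$. The $s_a$ generate the affine Weyl group $W\ltimes L$, where $L$ is spanned by the $u_\alpha\alpha^\vee$ and $\nu\in L$ acts by
\[
\theta(\nu)e^\lambda=q^{-\ip\lambda\nu}e^\lambda .
\]
Let $a_0,\dots,a_r$ be the simple affine roots, with first components $\alpha_i$ and reflections $s_i$. With $\kappa_i=(t_{\alpha_i}t_{2\alpha_i})^{1/2}$ and $\upsilon_i=t_{\alpha_i}^{1/2}$, the operators
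\begin{equation}\label{Ti}
T_i=\kappa_is_i+\frac{\kappa_i-\kappa_i^{-1}+(\upsilon_i-\upsilon_i^{-1})e^{a_i}}{1-e^{2a_i}}\,(1-s_i)
\end{equation}
preserve $\OO[\Lambda]$. They satisfy the braid relations and $(T_i-\kappa_i)(T_i+\kappa_i^{-1})=0$. The DAHA $\mathcal H$ is the $\OO$-algebra generated by the $T_i$ and the $e^\lambda$. (For $BC_r$ this is the subfamily of Koornwinder parameters that gives the continuous $q$-Jacobi polynomials when $r=1$.)

The assignment $Y^\nu=T_{\theta(\nu)}$, for dominant $\nu$, extends to a homomorphism $\nu\mapsto Y^\nu$ on $L$. The nonsymmetric Macdonald polynomial $E_\lambda(q,t)$ has its exponents in $\conv(W\lambda)$, contains $e^\lambda$ with coefficient $1$, and satisfies
\begin{equation}\label{Yeig}
Y^\nu E_\lambda(q,t)=q^{-\ip\lambda\nu}e^{-\hbar\ip{w_\lambda\rho^*}\nu}E_\lambda(q,t).
\end{equation}
For dominant $\lambda$, the monic symmetric polynomial $P_\lambda(q,t)$ is proportional to $\sum_{w\in W}\kappa_wT_wE_\lambda(q,t)$, where $\kappa_w$ is the product of the $\kappa_i$ along a reduced word \cite[Ch.~5]{Mac}.

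Put $L^*=L\cap N\Lambda^\vee$. The pairing $\zeta^{\ip\lambda\nu}$ makes $L/L^*$ dual to $\Lambda/\Lambda^*$. So at $\hbar=0$ the group $L/L^*$ acts as $K$, and the affine Weyl group acts as $G$. The spectral information lost in this way is found in the next order in $\hbar$.

\begin{pr}\label{P5}
For $\nu\in L^*$ one has $Y^\nu=1-\hbar D_\nu+O(\hbar^2)$.
\end{pr}

\begin{proof}
By multiplicativity we may take $\nu$ dominant. Write $T_i=s_i\,\Gamma_{a_i}$. Expansion of \eqref{Ti} gives
\begin{equation}\label{Gam}
\Gamma_b=1-\hbar\sum_{a}u_\alpha N_\alpha k_\alpha\Big[\frac1{1-e^{-a}}(1-s_a)-\frac12\Big]+O(\hbar^2)
\end{equation}
for $b=a_i$, where $a=(\alpha,j)$ runs over those of $b$ and $2b$ that are affine roots.

Take a reduced word for $\theta(\nu)$ and move all the $s_i$ to the left. This gives $Y^\nu=\theta(\nu)\prod_b\Gamma_b$. The factors are conjugates of the $\Gamma_{a_i}$ and have the expansion \eqref{Gam}. The roots $a$ that occur in them are the positive affine roots made negative by $\theta(\nu)$, each once. These are the pairs $(\alpha,j)$ with $\alpha>0$ and $0\le j<\ip\alpha\nu/u_\alpha$.

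For $\nu\in L^*$ the integer $\ip\alpha\nu$ is divisible by $u_\alpha$ and by $N$, hence by $u_\alpha N_\alpha$. So every residue of $j$ modulo $N_\alpha$ occurs $\ip\alpha\nu/(u_\alpha N_\alpha)$ times. Moreover $\theta(\nu)=\exp(-\hbar\partial_\nu)$. The terms of first order add up to $-\hbar D_\nu$.
\end{proof}

The operators $y_\nu=(1-Y^\nu)/\hbar$, $\nu\in L^*$, therefore act on $\OO[\Lambda]$. Let $\mathcal A$ be the $\OO$-algebra that they generate together with $\mathcal H$. It coincides with the DAHA once $\hbar$ is inverted.

\begin{theorem}\label{T3}
Evaluation at $\hbar=0$ is an isomorphism
\[
\mathcal A/\hbar\mathcal A\;\cong\;\HH_N .
\]
Along \eqref{qt} the Macdonald polynomials are regular at $\hbar=0$, and
\begin{equation}\label{lim}
\lim_{\hbar\to0}E_\lambda(q,t)=E_\lambda,\qquad\lim_{\hbar\to0}P_\lambda(q,t)=P_\lambda ,
\end{equation}
with $E_\lambda$ and $P_\lambda$ given by \eqref{E} and \eqref{PQ}.
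\end{theorem}

\begin{proof}
Evaluation sends $T_i$ to $s_i$ and $y_\nu$ to $D_\nu$, so its image is $\HH_N$. We prove that it is injective on $\mathcal A/\hbar\mathcal A$.

Modulo $\hbar\mathcal H$ the $T_i$ satisfy the Coxeter relations, and $T_ie^\lambda\equiv s_i(e^\lambda)T_i$. Thus $\mathcal H/\hbar\mathcal H$ is a quotient of the crossed product $\C[\Lambda]\rtimes(W\ltimes L)$, with $Y^\nu$ the image of $\theta(\nu)$. For $\nu\in L^*$, it follows that $[Y^\nu,e^\lambda]$ and $T_iY^\nu-Y^{s_{\alpha_i}\nu}T_i$ lie in $\hbar\mathcal H$. Division by $\hbar$ gives
\[
[y_\nu,e^\lambda]\in\mathcal H,\qquad T_i\,y_\nu-y_{s_{\alpha_i}\nu}\,T_i\in\mathcal H .
\]
So every element of $\mathcal A$ is a sum of products of an element of $\mathcal H$ by a monomial in the commuting $y_\nu$.

Modulo $\hbar\mathcal A$ we have $Y^\nu\equiv1$ and $y_{\nu+\nu'}=y_\nu+Y^\nu y_{\nu'}\equiv y_\nu+y_{\nu'}$ for $\nu,\nu'\in L^*$. Hence $\mathcal A/\hbar\mathcal A$ is spanned by the elements $e^\lambda g\,y^I$, where $g\in(W\ltimes L)/L^*=G$ and $y^I$ is a monomial relative to a basis of $L^*$. Their images are linearly independent by Theorem \ref{T1}. This proves the isomorphism.

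The polynomials with exponents in $\conv(W\lambda)$ form a finite-dimensional space preserved by all the $T_i$. Choose $\nu\in L^*$ such that $D_\nu$ has simple spectrum on it, which is possible by \eqref{tri}. On this space $y_\nu$ is a matrix holomorphic in $\hbar$ and equal to $D_\nu$ at $\hbar=0$, so its eigenlines depend holomorphically on $\hbar$. By \eqref{Yeig}, $E_\lambda(q,t)$ has the eigenvalue $(1-e^{-\hbar\ip{\tilde\lambda}\nu})/\hbar$, which tends to $\ip{\tilde\lambda}\nu$. This gives the first limit in \eqref{lim}.

Finally, $\sum_w\kappa_wT_wE_\lambda(q,t)$ tends to $|W_\lambda|P_\lambda$, whose leading coefficient is not zero. This gives the second limit.
\end{proof}

\begin{remark}\label{second}
Let $\Sigma$ be reduced. The analogue of Weyl's character formula \cite[\S5.8]{Mac} states that $\sum_w\det(w)\kappa_w^{-1}T_wE_{\lambda+\delta}(q,t)$ is proportional to
\[
P_\lambda(q,t')\prod_{\alpha>0}\big(t_\alpha^{1/2}e^{\alpha/2}-t_\alpha^{-1/2}e^{-\alpha/2}\big),\qquad t'_\alpha=q^{u_\alpha}t_\alpha .
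\]
Theorem \ref{T3} therefore gives $P_\lambda(q,t')\to Q_\lambda$. Both limits of \cite{AAA} thus exist for every reduced root system.
\end{remark}

\section{Eigenvalue equations for arbitrary limits}\label{s7}

The Koornwinder polynomials have five parameters besides $q$, and \eqref{qt} is only one of many ways of approaching a root of unity. We show in this section that the eigenvalue problem survives in all of them.

Let $\mathbb F$ be the field of germs of meromorphic functions at $\hbar=0$. Let $P_\lambda(\hbar)$ be the monic symmetric Macdonald polynomials of any root system, or the Koornwinder polynomials, with all parameters in $\mathbb F^\times$. We assume that $q$ is not constant and that $q(0)=\zeta$. The other parameters are arbitrary and may tend to $0$ or $\infty$. After replacing $\hbar$ by $\hbar^2$, their square roots also lie in $\mathbb F$.

The following fact is standard \cite[\S\S4.4, 5.3]{Mac}. To every $W$-invariant Laurent polynomial $f$ in the variables $Y^\nu$, $\nu\in L$, there corresponds a $q$-difference operator $M_f=\sum_\nu c_\nu\theta(\nu)$, a finite sum with rational coefficients, such that
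\begin{equation}\label{Mf}
M_fP_\lambda(\hbar)=f(p_\lambda)P_\lambda(\hbar).
\end{equation}
Here $p_\lambda$ is the point at which $Y^\nu=\eta(\nu)q^{-\ip\lambda\nu}$, and $\eta:L\to\mathbb F^\times$ is a character independent of $\lambda$.

\begin{theorem}\label{T4}
Suppose that all the $P_\lambda(\hbar)$ are defined and regular at $\hbar=0$. Then the polynomials $P_\lambda(0)$ are bispectral in the following sense.
\begin{enumerate}
\item Multiplication by any $W$-invariant Laurent polynomial acts on them by a band matrix.
\item They are joint eigenfunctions of finitely many operators $\sum_\tau A_\tau\tau$, where the $A_\tau$ are differential operators with rational coefficients and the $\tau$ are translations of $\TT$ of order dividing $N$. Each joint eigenvalue belongs to at most $|W|$ of the polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
By triangularity, the $P_\lambda(\hbar)$ form an $\OO$-basis of $\OO[\Lambda]^W$.

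For parameters with a positive weight function, the argument of Proposition \ref{P2} bounds the bandwidth of a multiplication operator independently of the parameters. The matrix entries are rational in the parameters, so the bound holds identically. Along our curve the entries lie in $\OO$, and (1) follows.

For (2) we look for invariants $f$ whose values $f(p_\lambda)$ remain finite and still distinguish the $\lambda$. Let $\nu_1,\dots,\nu_r$ be a basis of $L$, and put
\[
\phi_0=1,\qquad\phi_i=\big(Y^{\nu_i}/\eta(\nu_i)\big)^N,\qquad\phi_{r+i}=\frac{\phi_i-1}{q^N-1}\qquad(1\le i\le r).
\]
At the point $wp_\lambda$, with $n=-\ip{w\lambda}{\nu_i}$, these functions take the values
\[
\phi_i=c\,q^{Nn},\qquad\phi_{r+i}=c\,\frac{q^{Nn}-1}{q^N-1}+c',\qquad c'=\frac{c-1}{q^N-1},
\]
where $c\in\mathbb F^\times$ depends on $w$ and $i$ but not on $\lambda$. The factor $q^{Nn}$ is a unit of $\OO$, and $(q^{Nn}-1)/(q^N-1)$ lies in $\OO$. The smaller of the orders of $\phi_i$ and $\phi_{r+i}$ at $\hbar=0$ is therefore the smaller of the orders of $c$ and $c'$. Hence
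\[
m_w=\min_{0\le i\le2r}\operatorname{ord}\phi_i(wp_\lambda)
\]
does not depend on $\lambda$.

With indeterminates $z_0,\dots,z_{2r}$, form
\[
F(z;p)=\prod_{w\in W}\Big(\hbar^{-m_w}\sum_{i=0}^{2r}z_i\,\phi_i(wp)\Big).
\]
As a polynomial in $z$, it has finitely many coefficients $f$. Each is a $W$-invariant Laurent polynomial over $\mathbb F$, and $f(p_\lambda)\in\OO$ for all $\lambda$. At $\hbar=0$, the polynomial $F(z;p_\lambda)$ is a product of $|W|$ nonzero linear forms. The one with $w=1$ is
\[
z_0+\sum_{i=1}^r\big(z_i-\ip\lambda{\nu_i}z_{r+i}\big).
\]
By unique factorization, the numbers $f(p_\lambda)|_{\hbar=0}$ leave at most $|W|$ possibilities for $\lambda$.

It remains to find the operators. The shift $\theta(\nu)$ is the product of a translation of order dividing $N$ and of $\exp(-\log(q/\zeta)\,\partial_\nu)$. So each of our $M_f$ has a Laurent expansion $\sum_{j\ge-m}\hbar^jM_{f,j}$ whose coefficients are operators of the form stated in (2). By \eqref{Mf}, $M_f$ preserves $\OO[\Lambda]^W$. Hence the $M_{f,j}$ with $j<0$ vanish on $\C[\Lambda]^W$, and the constant term of \eqref{Mf} reads
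\[
M_{f,0}\,P_\lambda(0)=f(p_\lambda)|_{\hbar=0}\;P_\lambda(0).\qedhere
\]
\end{proof}

\section{Special cases}\label{s8}

\subsection{The sieved Jacobi OPUC}

Take $\Sigma=\{\pm\epsilon,\pm2\epsilon\}$ with $|\epsilon|=1$, and $z=e^\epsilon$. In this subsection $\alpha$ and $\beta$ denote the Jacobi parameters, and
\[
k_\epsilon=\alpha-\beta,\qquad k_{2\epsilon}=\beta+\tfrac12,\qquad\sigma=\tfrac12N(\alpha+\beta+1).
\]
The weight $\Delta$ is proportional to $(1-\cos N\theta)^{\alpha+1/2}(1+\cos N\theta)^{\beta+1/2}$, where $z=e^{i\theta}$. The sequence $E_0,E_\epsilon,E_{-\epsilon},E_{2\epsilon},\dots$ is its CMV basis. With $D=D_\epsilon$, the operator $L(N)$ of \cite{VZ2} is $D+\sigma$, and \eqref{eigP} is the second order equation of that paper.

Let $Rf(z)=f(1/z)$, $M=zR$ and $\tau f(z)=f(\zeta z)$. Define an even function of period $2N$ by
\[
\gamma(n)=\begin{cases}N\big[\alpha+\frac12+(-1)^{n/N}(\beta+\frac12)\big]&\text{if }N\mid n,\\[2pt]0&\text{otherwise.}\end{cases}
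\]
Let $\gamma_0$ and $\gamma_1$ be polynomials with $\gamma_0(\zeta^m)=\gamma(2m)$ and $\gamma_1(\zeta^m)=\gamma(2m-1)$. Then
\begin{equation}\label{rank1}
\begin{gathered}
R^2=M^2=\tau^N=1,\qquad\tau R\tau=R,\qquad\tau M\tau=\zeta M,\qquad[D,\tau]=0,\\
\{D,R\}=-\gamma_0(\tau),\qquad\{D,M\}=M+\gamma_1(\tau).
\end{gathered}
\end{equation}
Indeed, $s_{(\epsilon,j)}R=\tau^{2j}$ and $s_{(2\epsilon,j)}R=\tau^j$. So \eqref{r2} gives $\{D,R\}=-\sum_j(k_\epsilon\tau^{2j}+2k_{2\epsilon}\tau^j)$, and \eqref{r1} with $f=z$ then gives $\{D,M\}=M+k_\epsilon\sum_j\zeta^{-j}\tau^{2j}$.

These are the relations of the generalized circle Jacobi algebra of \cite{VZ2}. They reduce every word to a combination of the elements $(MR)^mR^i\tau^jD^l$, so by Theorem \ref{T1} they define $\HH_N$. For $N=1$ they define the circle Jacobi algebra of \cite{VZ1}. They also determine the polynomials.

\begin{pr}\label{P6}
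For all $\alpha$ and $\beta$, the algebra \eqref{rank1} is the algebra of $N\times N$ matrices over the circle Jacobi algebra.

Assume that $-2\sigma$ is not a positive integer. Let $\psi_0,\psi_1,\dots$ be the CMV Laurent polynomials of any real Verblunsky parameters $a_n$. Suppose that two operators $D$ and $\tau$, diagonal in this basis and with $\tau\psi_0=\psi_0$, satisfy \eqref{rank1} together with $R$ and $M$. Then
\begin{equation}\label{verb}
a_{n-1}=-\frac{\gamma(n)}{n+N(\alpha+\beta+1)},\qquad n=1,2,\dots
\end{equation}
\end{pr}

\begin{proof}
The first statement is Theorem \ref{T1} with Remark \ref{allk}. For the second, recall that the Szeg\H o recurrence gives \cite{VZ1}
\[
R\psi_0=\psi_0,\qquad M\psi_{2l}=a_{2l}\psi_{2l}+\psi_{2l+1},\qquad R\psi_{2l+1}=a_{2l+1}\psi_{2l+1}+\psi_{2l+2}.
\]
Let $\tau\psi_n=\omega_n\psi_n$ and $D\psi_n=d_n\psi_n$. Apply the relations that involve $M$ to $\psi_{2l}$ and those that involve $R$ to $\psi_{2l+1}$. The off-diagonal coefficients give
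\[
\omega_{2l}\omega_{2l+1}=\zeta,\qquad\omega_{2l+1}\omega_{2l+2}=1,\qquad d_{2l}+d_{2l+1}=1,\qquad d_{2l+1}+d_{2l+2}=0 .
\]
Also $\omega_0=1$, and $R\psi_0=\psi_0$ gives $2d_0=-\gamma(0)=-2\sigma$. Hence
\[
\omega_{2l}=\zeta^{-l},\qquad\omega_{2l-1}=\zeta^{l},\qquad d_{2l}=-l-\sigma,\qquad d_{2l-1}=l+\sigma .
\]
The diagonal coefficients of the two anticommutators now read
\[
(2d_{2l}-1)\,a_{2l}=\gamma(2l+1),\qquad 2d_{2l-1}\,a_{2l-1}=-\gamma(2l),
\]
which is \eqref{verb}.
\end{proof}

By \eqref{verb}, $a_{n-1}$ vanishes unless $N$ divides $n$, and $a_{Nm-1}$ is the parameter of index $m-1$ of the ordinary Jacobi OPUC. These are the Verblunsky parameters of the sieved Jacobi OPUC. The zeros are thus explained by the algebra: $\gamma_0(\tau)$ and $\gamma_1(\tau)$ vanish on all but at most two eigenspaces of the rotation.

\subsection{Uglov's polynomials}

For $\Sigma$ of type $A$, the limit of Remark \ref{second} is $q=\zeta p$, $t'=\zeta p^{Nk+1}$, $p\to1$. The $Q_\lambda$ are therefore the $\mathfrak{gl}_N$-Jack polynomials of \cite{Ug}, restricted to $x_1\cdots x_{r+1}=1$. Formulas \eqref{E} and \eqref{PQ} give their analogues for all root systems.

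\subsection{Two root lengths}

Let $\Sigma$ be reduced with two root lengths, take the second choice of $u_\alpha$, and suppose that the largest $u_\alpha$ divides $N$. Then $\Sigma^*$ is a multiple of the \emph{dual} root system. For $N=2$, Theorems \ref{T1} and \ref{T3} show that the DAHA of type $B_r$ tends to the $2\times2$ matrices over the trigonometric Cherednik algebra of type $C_r$. For $F_4$ with $N=2$ and for $G_2$ with $N=3$, one obtains matrices of size $4$ and $3$, with the long and short parameters exchanged.

\section{Conclusion}\label{s9}

We have attached to every root system and every $N$ a family of sieved Jacobi polynomials and an algebra $\HH_N$. This algebra contains all the recurrence relations and all the eigenvalue equations of the form \eqref{dunkl}. It is the root of unity limit of the DAHA, and it is a matrix algebra over the algebra of the non-sieved polynomials. Sieving therefore changes the polynomials but not the category of representations behind them. We have also seen that bispectrality persists in every root of unity limit of the symmetric Macdonald and Koornwinder polynomials along a curve of parameters.

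Some questions are not settled here. Theorem \ref{T4} produces the eigenvalue operators of a general limit, but it does not identify their algebra when the Hecke parameters do not tend to $1$. It also leaves aside the limits in which the variables are rescaled, such as those of Bannai--Ito type. It would be interesting to know whether a description like \eqref{mat} holds in these cases. Finally, we have not addressed the other question raised in \cite{VZ2}, the classification of all orthogonal polynomials that are eigenfunctions of operators of Dunkl type.

\end{document}
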